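\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}

\title{Variety Evasive Subspace Families from a Vandermonde Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A collection of $k$-subspaces of a projective or affine $n$-space is
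\emph{$(n,d,\eps)$-evasive} if every variety of degree at most $d$ is met in at
most the expected dimension by a $1-\eps$ fraction of its members. Guo (CCC 2021)
constructed such families explicitly, with polynomial size for bounded $d$, by
combining Chow forms, hitting sets and lossless rank condensers.

We give a short proof of Guo's theorem that uses none of these three tools. Our
subspaces are the kernels of one Vandermonde matrix whose columns are scaled by
powers of a parameter. The same formula serves all $n$, $k$ and $d$, in every
characteristic, and the analysis needs only textbook facts about dimension and
degree.

The proof also gives a better bound. The family has size polynomial in
$\binom{n-k+d}{d}$, $n$ and $1/\eps$. For constant $\eps$, this is polynomial in
Guo's lower bound for projective families, over the whole range of parameters.
\end{abstract}

\section{Introduction}

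In black-box polynomial identity testing (PIT), one looks for a short list of
points such that no nonzero polynomial of a given class vanishes on all of them.
In geometric terms, every hypersurface of the class has to miss some point of the
list. If hypersurfaces are replaced by varieties of codimension $k+1$, the natural
test objects are $k$-dimensional subspaces, since a random one misses any such
variety. Guo \cite{Guo24} posed the problem of listing such subspaces
deterministically and solved it for varieties of bounded degree. He applied the
solution to Noether's normalization lemma and to PIT for a class of depth-4
circuits. The purpose of this paper is to give a simpler solution.

\subsection{Variety Evasive Subspace Families}

We work over an algebraically closed field $\F$. A \emph{variety} is a closed
subset of $\proj^n$ or $\aff^n$, possibly reducible. Its \emph{degree} is the sum
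of the degrees of its irreducible components, and $\dim\emptyset=-\infty$. A
\emph{$k$-subspace} is a projective or affine subspace of dimension $k$, according
to the ambient space.

\begin{definition}[Evasive families \cite{Guo24}]
A $k$-subspace $W$ \emph{evades} a variety $\cV$ if
\[
\dim(W\cap \cV_i)\le \dim(\cV_i)+k-n
\]
for each irreducible component $\cV_i$ of $\cV$. A finite multiset $\cH$ of
$k$-subspaces is \emph{$(n,d,\eps)$-evasive} if each variety of degree at most $d$
is evaded by at least a $1-\eps$ fraction of $\cH$. It is \emph{$(n,d)$-evasive}
if each such variety is evaded by some member of $\cH$.
\end{definition}

For $k=0$ these are hitting sets for polynomials of degree at most $d$. For $d=1$
they correspond to lossless rank condensers \cite{GR08,FS12}.

\subsection{Our Results}

\begin{theorem}[Main Theorem]\label{thm_main}
Let $n,d\ge 1$, $0\le k<n$ and $\eps\in(0,1)$, and put $B=\binom{n-k+d}{d}$. On
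each of $\proj^n$ and $\aff^n$ there is an $(n,d,\eps)$-evasive family $\cH$ of
$k$-subspaces with
\[
|\cH|=O\!\left(n^4d^6B^6/\eps^3\right)=\poly(B,n,1/\eps).
\]
The family is explicit in the following sense.
\begin{itemize}
\item In characteristic zero, its members are given by linear equations with
integer coefficients of bit-length $\poly(|\cH|)$. All the equations can be
computed with $\poly(|\cH|)$ bit operations.
\item In characteristic $p>0$, its members are given by linear equations over a
finite field $\F_q$ with $q\le p|\cH|$. The field and all the equations can be
computed with $\poly(|\cH|,\log p)$ bit operations.
\end{itemize}
\end{theorem}

\paragraph{Comparison with Guo's theorem.}
The Main Theorem of \cite{Guo24} is this statement with size
$\poly(N(k,d,n),n,1/\eps)$, where
\[
N(k,d,n)=\min_{a\in\{k'+1,\;n-k\}}\binom{a(n'+1+d)}{ad},
\qquad k'=\min\{k,d-2\},\quad n'=k'+n-k .
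\]
Theorem~\ref{thm_main} implies it for all parameters. If $d\ge2$, then $k'\ge 0$,
so $a\ge1$ and $n'\ge n-k$, and hence
$\binom{a(n'+1+d)}{ad}\ge\binom{n'+1+d}{d}^a\ge B$. If $d=1$, then $B\le n+1$.
Thus $B\le\max\{N(k,d,n),n+1\}$. Also $B\le (n+1)^d$, so $\cH$ is constructed in
time polynomial in $n/\eps$ (and $\log p$) when $d$ is bounded.

\paragraph{Comparison with the lower bound.}
Guo also proved a lower bound, which shows that an $(n,d)$-evasive family of
$k$-subspaces of $\proj^n$ has at least $\max\{B,n\}$ members. For constant
$\eps$, our projective family therefore has optimal size up to a polynomial. In
this sense Theorem~\ref{thm_main} closes the gap raised in the third open problem
of \cite{Guo24}. For example, when $k=\lfloor n/2\rfloor$ and $d\le\sqrt n$, the
earlier bound $n^{O(d^2)}$ becomes $n^{O(d)}$.

\subsection{Proof Overview}

Let $m=n-k$. After slicing, the task is to miss an irreducible variety
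$\cV\subseteq\proj^n$ of dimension less than $m$. We use the kernel of the
$m\times(n+1)$ matrix $(\alpha_j^i\,t^{w_j})_{i,j}$, where the $\alpha_j$ are
distinct, the $w_j$ are integer weights, and $t\neq 0$ is a parameter.

\paragraph{Choosing $t$.}
Rescale the coordinates so that the subspace stays fixed and $\cV$ moves with $t$.
Every point of the fixed subspace has at least $m+1$ nonzero coordinates, by the
Vandermonde determinant. On the other hand, any $m+1$ coordinates satisfy an
equation of degree $d$ on $\cV$. If one monomial of this equation is heavier than
all the others, then only that monomial survives at $t=0$, and it forces one of
the $m+1$ coordinates to vanish. So there is no intersection at $t=0$. It follows
that only finitely many $t$ are bad, and B\'ezout's inequality counts them.

\paragraph{Choosing $w$.}
The weights have to separate the monomials of these equations, which hashing
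modulo a prime achieves. If the weights also increase with $j$, then the linear
equations of $\cV$ already dispose of all but $m+d-1$ coordinates. Only
$\poly(B)$ pairs of monomials are then left to separate.

\paragraph{What is removed.}
The proof in \cite{Guo24} writes the Chow form of $\cV$ in two coordinate systems
on the Grassmannian, and applies a hitting set for low-degree polynomials to
whichever expression is smaller. For large $k$ it first projects by a rank
condenser and then composes two finite morphisms. It also enlarges components of
small dimension by taking joins, and in the affine case it discards the subspaces
at infinity. None of these steps occurs here. Lemmas~\ref{lem_t} and~\ref{lem_w}
take their place, with no case distinction on $k$ or $d$.

\subsection{Other Related Work}

Andrews and Garg \cite{AG26} recently built $(n,d,\eps)$-evasive families whose
size is governed by $((n-k)d+1)^{n-k}$, again using Chow forms and rank
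condensers. They also gave a very short construction, one hyperplane at a time, of
an $(n,d)$-evasive family of size $(nd+1)^{n-k}$. This settled Guo's question about
the case $n-k=O(1)$, and it is polynomial in the lower bound when
$d\ge n^{1+\Omega(1)}$. Both bounds are exponential in $n-k$ even for $d=2$, so
neither yields Guo's theorem. Since $B\le(d+1)^{n-k}$, Theorem~\ref{thm_main}
recovers both bounds up to a polynomial in them and in $n$.

The ingredients of our proof have clear precedents. Eisenbud and Sturmfels
\cite[Proposition~2.8]{ES94} lift a Noether normalization from an initial ideal by
multiplying column $j$ by $t^{w_j}$. There the weights depend on the ideal, and the
conclusion is for almost all $t$. Dvir, Koll\'ar and Lovett \cite{DKL14}, in their
construction of variety evasive \emph{sets}, play a matrix with nonzero maximal
minors against a low-degree equation in few coordinates. The first half of
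Lemma~\ref{lem_t} combines these two ideas. The weights $s^j\bmod P$ are those of
Klivans and Spielman \cite{KS01}. For $w_j=j$ and $\alpha_j=\omega^j$, our matrix
is the rank condenser of Forbes and Shpilka \cite{FS12}. From \cite{Guo24} we keep
the slicing step, the passage to projective closures, and the idea of exploiting
the small linear span of a variety of low degree. What we add is that a single
small list of weight vectors works for all varieties, together with a direct count
of the bad values of $t$.

\paragraph{Organization of the paper.}
Section~\ref{sec_pre} collects the standard facts we use, and
Section~\ref{sec_main} proves Theorem~\ref{thm_main}. Section~\ref{sec_open} raises
some questions.

\section{Preliminaries and Notations}\label{sec_pre}

The coordinates of $\proj^n$ are $X_0,\dots,X_n$, and $\aff^n$ is the open set
$X_0\ne0$. A \emph{form} is a homogeneous polynomial. For a projective variety
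$\cV$, let $I(\cV)$ be its homogeneous ideal and let
$A(\cV)=\F[X_0,\dots,X_n]/I(\cV)$. If $\cV$ is irreducible of dimension $r$, then
$A(\cV)$ is a graded domain of transcendence degree $r+1$. For large $e$, the
dimension of its degree-$e$ part $A(\cV)_e$ is a polynomial in $e$, the
\emph{Hilbert polynomial}, whose leading term is $\deg(\cV)\,e^r/r!$
\cite[Section~I.7]{Hart77}.

We use three textbook facts.

\begin{fact}[{\cite[Section~I.5.2]{Sha94}}]\label{fact_closed}
The projection $\aff^1\times\proj^n\to\aff^1$ maps closed sets to closed sets.
\end{fact}

\begin{fact}[{\cite[Theorems~I.7.2 and~I.7.7]{Hart77}, one hyperplane at a time}]\label{fact_linear}
Let $\cV$ be a projective variety and $L$ a subspace of codimension $c$. Then
$\deg(\cV\cap L)\le\deg(\cV)$ (B\'ezout's inequality). If $\dim(\cV)\ge c$, then
$\cV\cap L\neq\emptyset$. If $L$ is general, then $\dim(\cV\cap L)\le\dim(\cV)-c$.
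\end{fact}

\begin{fact}[{\cite[Corollary~18.12]{Har92}, \cite[Proposition~0]{EH87}}]\label{fact_span}
An irreducible projective variety $\cV$ spans a subspace of dimension at most
$\dim(\cV)+\deg(\cV)-1$. That is, $\dim_\F A(\cV)_1\le\dim(\cV)+\deg(\cV)$.
\end{fact}

The next statement is also standard (compare \cite[Section~3.2]{DKL14}). We include
a proof.

\begin{lemma}\label{lem_relation}
Let $\cV\subseteq\proj^n$ be irreducible of dimension $r$ and degree at most $d$,
and let $S\subseteq\{0,\dots,n\}$ with $|S|\ge r+2$. Then $I(\cV)$ contains a
nonzero form of degree $d$ in the variables $X_j$, $j\in S$.
\end{lemma}

\begin{proof}
Let $x_j$ be the image of $X_j$ in $A(\cV)$. Let $S_0\subsetneq S$ index a maximal
algebraically independent subfamily of $(x_j)_{j\in S}$, and pick
$i\in S\setminus S_0$. Extend $S_0$ to a set $S_1$ indexing a transcendence basis
of $A(\cV)$, so that $i\notin S_1$. The relations among the $r+2$ elements $x_j$,
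$j\in S_1\cup\{i\}$, form a homogeneous prime ideal of height one, which is
generated by a single form $f$. As $f$ divides a nonzero relation among the $x_j$
with $j\in S_0\cup\{i\}$, it involves only those variables. The $r+2$ elements
generate a graded subring of $A(\cV)$ whose Hilbert polynomial has leading term
$\deg(f)\,e^r/r!$. Hence $\deg(f)\le\deg(\cV)\le d$, and $X_i^{d-\deg(f)}f$ is the
required form.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_main}

Throughout this section, $m=n-k$ and $B=\binom{m+d}{d}$. Section~\ref{sec_reduce}
is a routine reduction, Section~\ref{sec_vandermonde} shows that good weights leave
few bad values of $t$, and Section~\ref{sec_construction} supplies the weights.

\subsection{Reducing to Irreducible Varieties of Small Dimension}\label{sec_reduce}

\begin{lemma}\label{lem_reduce}
Let $\cH$ be a family of $k$-subspaces of $\proj^n$. Suppose that each irreducible
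variety of dimension less than $m$ and degree at most $d$ meets at most an $\eps/d$
fraction of $\cH$. Then $\cH$ is $(n,d,\eps)$-evasive.
\end{lemma}

\begin{proof}
Let $\cV$ have degree at most $d$ and irreducible components $\cV_i$. Let $L_i$ be
a general subspace of codimension $c_i=\max\{0,\dim(\cV_i)-m+1\}$. By
Fact~\ref{fact_linear}, the varieties $\cV_i\cap L_i$ have dimension less than $m$,
and their degrees sum to at most $d$. They have at most $d$ components in total, so
at least a $1-\eps$ fraction of the $W\in\cH$ miss all of them. For such a $W$, the
variety $W\cap\cV_i$ misses $L_i$. By Fact~\ref{fact_linear} again, it is either
empty or of dimension at most $c_i-1=\dim(\cV_i)+k-n$.
\end{proof}

\subsection{Scaled Vandermonde Matrices}\label{sec_vandermonde}

Fix distinct elements $\alpha_0,\dots,\alpha_n\in\F^\times$. For
$w\in\N^{n+1}$ and $t\in\F^\times$, define
\begin{equation}\label{eq_W}
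W(w,t)=\Big\{x\in\proj^n:\ \sum_{j=0}^n\alpha_j^{\,i}\,t^{w_j}x_j=0
\ \text{ for } i=0,\dots,m-1\Big\}.
\end{equation}
Let $C=W(w,1)$, which does not depend on $w$. Then $x\in W(w,t)$ if and only if
$(t^{w_j}x_j)_j\in C$. Any $m$ columns of the matrix $(\alpha_j^i)$ are linearly
independent. So each $W(w,t)$ is a $k$-subspace, and
\begin{equation}\label{eq_support}
\text{every point of $C$ has at least $m+1$ nonzero coordinates.}
\end{equation}

The \emph{weight} of a monomial $\prod_j X_j^{e_j}$ is $\sum_j w_je_j$. For a
nonzero form $f$, let $\init_w(f)$ be the sum of its terms of largest weight.

\begin{definition}[Isolating weights]
A vector $w$ is \emph{isolating} for $\cV\subseteq\proj^n$ if, for every
$S\subseteq\{0,\dots,n\}$ of size $m+1$, there is a nonzero form $f\in I(\cV)$ such
that $\init_w(f)$ is a single term involving only variables $X_j$ with $j\in S$.
\end{definition}

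\begin{lemma}\label{lem_t}
Let $\cV\subseteq\proj^n$ be irreducible of dimension $r<m$ and degree at most $d$.
Let $D\ge1$, and let $w\in\{0,\dots,D\}^{n+1}$ be isolating for $\cV$. Then
$W(w,t)$ meets $\cV$ for at most $mdD$ values $t\in\F^\times$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of these values. We first show that $\Gamma$ is finite. For
a nonzero form $f\in I(\cV)$ whose terms have largest weight $b$, put
\[
\tilde f(t,c)=t^{b}f(t^{-w_0}c_0,\dots,t^{-w_n}c_n).
\]
This is a polynomial in $t$ and $c$, homogeneous in $c$, and
$\tilde f(0,c)=\init_w(f)(c)$. Let $Z\subseteq\aff^1\times C$ be the common zero set
of all the $\tilde f$. Its image in $\aff^1$ is closed by Fact~\ref{fact_closed}.
The image contains $\Gamma$, because a point $x\in\cV\cap W(w,t)$ gives the point
$(t,(t^{w_j}x_j)_j)$ of $Z$. The image does not contain $0$. Indeed, given $c\in C$,
use \eqref{eq_support} to pick a set $S$ of $m+1$ indices with $c_j\ne0$. The form
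$f$ that the isolating property provides for $S$ has
$\tilde f(0,c)=\init_w(f)(c)\neq0$. So the image is a proper closed subset of
$\aff^1$, and $\Gamma$ is finite.

To count $\Gamma$, embed $\proj^1\times\cV$ in a projective space by
\[
((u:t),x)\longmapsto\big(u^{D-a}t^{a}x_j\big)_{0\le a\le D,\ 0\le j\le n}.
\]
The degree-$e$ part of the coordinate ring of the image is
$\F[u,t]_{De}\otimes A(\cV)_e$. So the Hilbert polynomial of the image has leading
term $D\deg(\cV)\,e^{r+1}/r!$, and the image has degree $(r+1)D\deg(\cV)\le mdD$.
The equations $\sum_j\alpha_j^i\,u^{D-w_j}t^{w_j}x_j=0$, for $0\le i<m$, are linear
in the new coordinates. By Fact~\ref{fact_linear}, their solution set in
$\proj^1\times\cV$ has at most $mdD$ irreducible components. Its projection to
$\proj^1$ contains $\Gamma$ and is contained in the finite set
$\Gamma\cup\{0,\infty\}$. Each component therefore projects to a single point, and
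$|\Gamma|\le mdD$.
\end{proof}

\subsection{The Explicit Construction}\label{sec_construction}

Let $P>d$ be a prime. For $s\in\{0,\dots,P-1\}$, define $w(s)\in\N^{n+1}$ by
\[
w_j(s)=jP+(s^j\bmod P),\qquad j=0,\dots,n,
\]
where $0^0=1$. These weights increase strictly with $j$ and are less than $(n+1)P$.

\begin{lemma}\label{lem_w}
Let $\cV\subseteq\proj^n$ be irreducible of dimension less than $m$ and degree at
most $d$. Then $w(s)$ is isolating for $\cV$ for all but at most $ndB^3/2$ values
of $s$.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices $j$ such that $X_j$ is not a linear combination of
$X_0,\dots,X_{j-1}$ modulo $I(\cV)$. These variables give a basis of $A(\cV)_1$, so
$|J|\le m+d-1$ by Fact~\ref{fact_span}. Consider a set $S$ of $m+1$ indices.

If $S$ contains some $j\notin J$, then $I(\cV)$ contains a linear form
$f=X_j-\sum_{i<j}a_iX_i$. As the weights increase, $\init_{w(s)}(f)=X_j$ for
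every $s$.

If $S\subseteq J$, use Lemma~\ref{lem_relation} to fix a nonzero form
$f_S\in I(\cV)$ of degree $d$ in the variables indexed by $S$. It has at most $B$
monomials, and it is enough that their weights be distinct. If two monomials with
exponent vectors $e\neq e'$ have the same weight, then
\[
\sum_{j=0}^n(e_j-e'_j)\,s^j\equiv0\pmod P .
\]
Since $|e_j-e_j'|\le d<P$, the left side is a nonzero polynomial in $s$ over
$\F_P$. It has at most $n$ roots. The number of sets $S\subseteq J$ is at most
$\binom{m+d-1}{m+1}=\frac{d-1}{m+1}\binom{m+d-1}{m}\le dB$. So at most
$dB\cdot\binom B2\cdot n\le ndB^3/2$ values of $s$ are excluded.
\end{proof}

\paragraph{The family.}
After decreasing $\eps$ by a factor of at most two, we may assume that $1/\eps$ is
an integer.
\begin{enumerate}
\item Let $P$ be the least prime with $P\ge nd^2B^3/\eps$. Let $D=(n+1)P$ and
$T=2md^2D/\eps$.
\item Choose a set $E\subseteq\F^\times$ of size $T$. In characteristic zero, take
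$E=\{1,\dots,T\}$. In characteristic $p$, take $E\subseteq\F_q^\times$, where $q$ is
the least power of $p$ greater than $T$. Let $\alpha_0,\dots,\alpha_n$ be distinct
elements of $E$.
\item Output the multiset $\cH=\{W(w(s),t):\ 0\le s<P,\ t\in E\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_main} in the projective case]
Let $\cV$ be irreducible of dimension less than $m$ and degree at most $d$. Choose
$s$ and $t$ uniformly and independently. By Lemmas~\ref{lem_w} and~\ref{lem_t},
\[
\Pr\big[\,W(w(s),t)\cap\cV\ne\emptyset\,\big]\le\frac{ndB^3}{2P}+\frac{mdD}{T}
\le\frac{\eps}{2d}+\frac{\eps}{2d}=\frac{\eps}{d}.
\]
So $\cH$ is $(n,d,\eps)$-evasive by Lemma~\ref{lem_reduce}. Bertrand's postulate
gives $P\le 2nd^2B^3/\eps$. Hence $|\cH|=PT=O(n^4d^6B^6/\eps^3)$, which is
$\poly(B,n,1/\eps)$ because $d\le B$.

For explicitness, note that $n$, $P$, $D$ and $T$ are all at most $|\cH|$. The prime
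$P$ can be found by trial division. In characteristic zero, the coefficients
$\alpha_j^it^{w_j(s)}$ in \eqref{eq_W} are positive integers at most $T^{n+D}$, so
their bit-length and the time to compute them are $\poly(|\cH|)$. In characteristic
$p$ we have $q\le pT$. Either $q=p$, or else $p\le T$ and $q\le T^2$, in which case
exhaustive search finds an irreducible polynomial defining $\F_q$ in time
$\poly(T)$. Each coefficient then takes at most $n+D$ multiplications in $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} in the affine case]
Since $m$ homogeneous linear equations in $m+1$ unknowns have a nonzero solution,
$C$ has a point supported in $\{0,\dots,m\}$. By \eqref{eq_support}, its $0$th
coordinate is nonzero. So every $W\in\cH$ meets $\aff^n$, and $W\cap\aff^n$ is the
affine $k$-subspace obtained by setting $x_0=1$ in \eqref{eq_W}. Taking projective
closures preserves the dimension and degree of each component of an affine variety
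$\cV$. If $W$ evades the closure of $\cV$, then $W\cap\aff^n$ evades $\cV$. Hence
$\{W\cap\aff^n: W\in\cH\}$ is $(n,d,\eps)$-evasive, with the same size and
complexity as $\cH$.
\end{proof}

\section{Open Problems and Future Directions}\label{sec_open}

\begin{enumerate}
\item We have not optimized the exponents in Theorem~\ref{thm_main}. Is there an
explicit family of size $B\cdot\poly(n,d)/\eps$?
\item Lemma~\ref{lem_t} asks only for isolating weights. For which classes of
varieties of large degree, such as those cut out by sparse polynomials, can one
list small isolating weights efficiently?
\item Our equations are defined over a field with more than $T$ elements. How small
can the field of definition be for a family of comparable size?
\end{enumerate}

\end{document}
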